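\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\U}{\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\title[Compression and instability for Euler]{A short proof that blow-up solutions to 3D Euler are unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vasseur and Vishik proved that the growth of the vorticity of a 3D Euler flow is at most the square of the $L^p$ growth of its linear perturbations. We give an elementary proof of this theorem, with no WKB expansion, no amplitude equation, and no estimate on the pressure. It yields a stronger statement: if the flow shortens a material line element by some factor, then the linearized evolution has norm at least that factor in every $L^p$.
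\end{abstract}

\maketitle

\section{Introduction}

Let $\U$ be $\R^3$, $\T^3$, or a smooth bounded domain of $\R^3$ with normal $\mathbf n$. The velocity of an ideal incompressible fluid in $\U$ obeys the Euler equation
\begin{equation}\label{euler}
\dt u+(u\cdot\nabla)u+\nabla P=0,\qquad \Div u=0,\qquad u\cdot\mathbf n|_{\partial\U}=0,
\end{equation}
the last condition being void in the first two cases. Throughout the paper, $u$ is the solution issued from $u^0\in H^s(\U)$, $s>9/2$, and $T^*\in(0,\infty]$ is its maximal time of existence. Thus $u\in C^0([0,T];H^s)\cap C^1([0,T];H^{s-1})$ for each $T<T^*$. We write $\omega=\curl u$, $\omega^0=\curl u^0$, and $\|\cdot\|_p$ for the norm of $L^p(\U)$.

Infinitesimal perturbations of $u$ are governed by
\begin{equation}\label{linear}
\dt v+(u\cdot\nabla)v+(v\cdot\nabla)u+\nabla P'=0,\qquad \Div v=0,\qquad v\cdot\mathbf n|_{\partial\U}=0.
\end{equation}
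Each divergence-free $v^0\in H^1(\U)$ tangent to the boundary generates a unique solution $v\in C^0([0,T];H^1)$, with $\dt v,\nabla P'\in C^0([0,T];L^2)$ (see Inoue and Miyakawa \cite{IM}, and \cite{VV}). Taking the supremum over such $v^0$, we set
$$
\gamma_p(T)=\sup_{\|v^0\|_p\le1}\|v(T)\|_p .
$$
We do not need to know that this quantity is finite. Our purpose is to give a short proof of the following theorem.

\begin{theo}[Vasseur and Vishik \cite{VV}]\label{main}
Let $\U$ and $u$ be as above, with $\omega^0\not\equiv0$. For all $1<p<\infty$ and $0\le T<T^*$,
$$
\gamma_p^2(T)\ge\frac{\|\omega(T)\|_\infty}{\|\omega^0\|_\infty}.
$$
\end{theo}

According to Beale, Kato and Majda \cite{BKM}, and to Ferrari \cite{Fe} for bounded domains, $T^*$ can be finite only if $\int_0^{T^*}\|\omega(t)\|_\infty\,dt=\infty$. The instability of blow-up solutions follows at once.

\begin{cor}[\cite{VV}]
In the setting of Theorem \ref{main}, suppose that $T^*<\infty$. Then $\int_0^{T^*}\gamma_p^2(t)\,dt=\infty$, and hence $\limsup_{T\to T^*}\gamma_p(T)=\infty$.
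\end{cor}

The proof in \cite{VV} relies on the WKB method of Friedlander and Vishik \cite{FV1,Vi} and of Lifschitz and Hameiri \cite{LH}. It has three components: a conserved determinant for the bicharacteristic-amplitude system, the construction of an approximate oscillating solution with its pressure, and an elliptic $L^p$ estimate to control the error. Lafleche, Vasseur and Vishik \cite{LVV} adapted this scheme to axisymmetric flows. Chen and Hou \cite{CH} adapted it to $C^{1,\alpha}$ singular solutions, and explained why this kind of instability is compatible with the stability of a rescaled blow-up profile. None of the three components is used below.

\vskip0.3cm
Our idea is to test an exact solution $v$ of \eqref{linear} against a divergence-free field $Z$ frozen into the fluid. The pressure drops out, and what remains is
$$
\frac{d}{dt}\int_\U v\cdot Z\,dx=\int_\U v\cdot(\omega\times Z)\,dx .
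$$
Suppose that $Z$ is supported in a thin plate which is parallel to both $Z$ and $\omega$. Then $\omega\times Z$ is normal to the plate, so it is almost a gradient, and $\int v\cdot Z$ is almost constant. If the flow shortens $Z$, then $v$ has to grow. Since any two vectors lie in a common plane, the initial direction of $Z$ is arbitrary, and we may take the one that is shortened most. Finally, an incompressible flow cannot stretch the vorticity without shortening some other direction.

Several of these ingredients have appeared before. Friedlander and Vishik \cite{FV2} showed that steady flows with exponential stretching are unstable. The case $Z=\omega$ of the above identity is used in the introduction of \cite{VV} to bound the vorticity by the \emph{backward} growth in $L^1$. The general identity is a weak form of the linearized equation in Lagrangian variables, as written by Preston \cite{P1,P2}. In the amplitude equation of \cite{P2}, the vorticity enters only through its scalar product with the wave vector, and that paper also uses amplitudes concentrated on sets of size $\eps\times\eps\times\eps^2$. Closest to our mechanism is a step in \cite{LVV}, where a wave vector orthogonal to the vorticity is used to bound the shrinking of material circles around the symmetry axis by a WKB amplitude. What we add is that this mechanism applies to every material direction of every flow, that it suffices for Theorem \ref{main}, and that it can be carried out by duality alone.

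\vskip0.3cm
To state the two steps of the proof, we introduce the flow of $u$ and its Jacobian matrix:
$$
\dt X_t(x)=u(t,X_t(x)),\qquad X_0(x)=x,\qquad F_t=\partial_xX_t .
$$
The \emph{compression factor} at time $T$ is
$$
\kappa(T)=\sup_{x\in\U,\ |e|=1}\frac1{|F_T(x)e|}=\|\partial_x(X_T^{-1})\|_\infty ,
$$
where matrices carry the operator norm. In Section \ref{sec2} we compare it with the vorticity.

\begin{prop}\label{prop1}
For all $T<T^*$, we have $\|\omega(T)\|_\infty\le\kappa^2(T)\,\|\omega^0\|_\infty$.
\end{prop}

In Section \ref{sec3} we compare it with the growth of the perturbations.

\begin{prop}\label{prop2}
For all $T<T^*$ and $1\le p\le\infty$, we have $\kappa(T)\le\gamma_p(T)$.
\end{prop}

Together, the two propositions give
$$
\frac{\|\omega(T)\|_\infty}{\|\omega^0\|_\infty}\le\kappa^2(T)\le\gamma_p^2(T).
$$
This proves Theorem \ref{main}, and covers the exponents $p=1$ and $p=\infty$ as well.

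\section{Vorticity and compression factor}\label{sec2}

We first recall the classical properties of the flow. Let $A$ be the matrix $A_{ij}=\partial_ju_i$, and let $D_t=\dt+u\cdot\nabla$. By Sobolev embedding, $u$ and its space derivatives up to order three are continuous and bounded on $[0,T]\times\overline\U$. As $u$ is tangent to the boundary, each $X_t$ is a diffeomorphism of $\U$. The maps $X_t$, $X_t^{-1}$ and $F_t$ are $C^1$ in $(t,x)$, and
\begin{equation}\label{eqF}
\dt F_t=A(t,X_t)F_t,\qquad F_0=I .
\end{equation}
Since $A$ has trace zero, $\det F_t=1$ and $X_t$ preserves volume.

The curl of \eqref{euler} is $D_t\omega=A\omega$. Thus $\omega(t,X_t(x))$ and $F_t(x)\omega^0(x)$ solve the same linear ODE with the same initial value, which gives Cauchy's formula
\begin{equation}\label{cauchy}
\omega(t,X_t(x))=F_t(x)\,\omega^0(x).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop1}]
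Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $F_T(x)$. Their product is $1$, and $\sigma_3\ge1/\kappa(T)$. Hence $|F_T(x)|=\sigma_1=1/(\sigma_2\sigma_3)\le\kappa^2(T)$, and we conclude with \eqref{cauchy}.
\end{proof}

\section{Linear stability and compression factor}\label{sec3}

Fix $T<T^*$ and $1\le p\le\infty$, and let $1/p+1/p'=1$. We assume that $\gamma_p(T)<\infty$, since Proposition \ref{prop2} is trivial otherwise. The duality argument is contained in the next lemma.

\begin{lemm}\label{lemm}
There is a constant $C$, depending only on $u$ and $T$, such that for every divergence-free $z\in C_c^\infty(\U;\R^3)$ and every $q\in C_c^\infty(\U;\R)$,
\begin{equation}\label{key}
\|z\|_2^2\le\gamma_p(T)\,\|z\|_p\,\|F_Tz\|_{p'}+C\,\|z\|_2\,\|\omega^0\times z-\nabla q\|_2 .
\end{equation}
\end{lemm}

\begin{proof}
Let $v$ be the solution of \eqref{linear} with $v(0)=z$. Define $Z$ and $w$ by
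$$
Z(t,X_t(x))=F_t(x)\,z(x),\qquad v(t,X_t(x))=F_t(x)\,w(t,x).
$$
Both fields are divergence free. Indeed, whenever $V\circ X_t=F_tW$, the chain rule and the conservation of volume give
$$
\int_\U V\cdot\nabla\phi\,dx=\int_\U W\cdot\nabla(\phi\circ X_t)\,dx\qquad\text{for all }\phi\in C^1_c(\U),
$$
so that $\Div V=0$ if and only if $\Div W=0$.

The field $Z$ is $C^1$ and has compact support in $[0,T]\times\U$. By \eqref{eqF} and \eqref{linear},
$$
D_tZ=AZ,\qquad D_tv=-Av-\nabla P'.
$$
Both $u\cdot\nabla(v\cdot Z)$ and $Z\cdot\nabla P'$ have integral zero, and $(A-A^{\top})Z=\omega\times Z$. Therefore
$$
\frac d{dt}\int_\U v\cdot Z\,dx=\int_\U\big(v\cdot AZ-Av\cdot Z\big)\,dx=\int_\U v\cdot(\omega\times Z)\,dx .
$$
By \eqref{cauchy}, the value of the last integrand at the point $X_t(x)$ is $\det(F_tw,F_t\omega^0,F_tz)=\det(w,\omega^0,z)$. Changing variables, and using $\int w\cdot\nabla q\,dx=0$, we obtain
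\begin{equation}\label{identity}
\frac d{dt}\int_\U v\cdot Z\,dx=\int_\U w\cdot(\omega^0\times z-\nabla q)\,dx .
\end{equation}

Let $K=\exp\int_0^T\|A(t)\|_\infty\,dt$. The energy identity $\frac{d}{dt}\|v\|_2^2=-2\int v\cdot Av\,dx$ gives $\|v(t)\|_2\le K\|z\|_2$ on $[0,T]$, and \eqref{eqF} gives $|F_t^{-1}|\le K$. Hence $\|w(t)\|_2\le K^2\|z\|_2$. Integrating \eqref{identity} over $[0,T]$ and applying H\"older's inequality, we find
$$
\|z\|_2^2\le\|v(T)\|_p\,\|Z(T)\|_{p'}+TK^2\,\|z\|_2\,\|\omega^0\times z-\nabla q\|_2 .
$$
This implies \eqref{key}, because $\|v(T)\|_p\le\gamma_p(T)\|z\|_p$ and $\|Z(T)\|_{p'}=\|F_Tz\|_{p'}$.
\end{proof}

It remains to insert in \eqref{key} a field supported in a thin plate.

\begin{proof}[Proof of Proposition \ref{prop2}]
Take any point $x_0\in\U$ and any unit vector $e_1$. Choose a unit vector $e_3$ orthogonal to both $e_1$ and $\omega^0(x_0)$, and let $e_2=e_3\times e_1$. Then
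\begin{equation}\label{normal}
\omega^0(x_0)\times e_1=\lambda e_3\qquad\text{for some }\lambda\in\R .
\end{equation}

Let $Q=(-\frac12,\frac12)^3$, and let $f\in C_c^\infty(Q)$ be odd in $y_3$, with $|f|\le1$. Since $f$ is odd, the primitive
$$
\psi(y)=\int_{-1/2}^{y_3}f(y_1,y_2,\tau)\,d\tau
$$
also belongs to $C_c^\infty(Q)$. For small $\eps>0$, the change of variables
$$
x=x_0+\eps y_1e_1+\eps y_2e_2+\eps^2y_3e_3
$$
maps $Q$ onto a box $Q_\eps\subset\U$ of volume $\eps^4$. We define on $Q_\eps$
$$
z(x)=f(y)\,e_1-\eps\,\partial_{y_1}\psi(y)\,e_3,\qquad q(x)=\lambda\eps^2\psi(y),
$$
and extend both functions by zero. The field $z$ is divergence free, since $\Div z=\eps^{-1}(\partial_{y_1}f-\partial_{y_3}\partial_{y_1}\psi)=0$.

We keep $f$ fixed and let $\eps\to0$. Uniformly on $Q_\eps$,
\begin{align*}
z&=f e_1+O(\eps), & \nabla q&=\lambda f e_3+O(\eps),\\
\omega^0&=\omega^0(x_0)+O(\eps), & F_T&=F_T(x_0)+O(\eps).
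\end{align*}
In view of \eqref{normal} and of $|f|\le1$, it follows that
$$
|z|\le1+O(\eps),\qquad |F_Tz|\le|F_T(x_0)e_1|+O(\eps),\qquad|\omega^0\times z-\nabla q|=O(\eps).
$$
A function supported in $Q_\eps$ and bounded by $M$ has $L^r$ norm at most $M\eps^{4/r}$. Moreover, $|z(x)|\ge|f(y)|$. Thus Lemma \ref{lemm} yields
$$
\eps^4\int_Qf^2\,dy\le\|z\|_2^2\le\eps^4\Big(\gamma_p(T)\,|F_T(x_0)e_1|+O(\eps)\Big).
$$
Dividing by $\eps^4$ and passing to the limit gives $\int_Qf^2\,dy\le\gamma_p(T)|F_T(x_0)e_1|$. Now let $f$ tend to $\operatorname{sign}(y_3)$ almost everywhere in $Q$. By dominated convergence,
$$
1\le\gamma_p(T)\,|F_T(x_0)e_1| .
$$
As $x_0$ and $e_1$ are arbitrary, $\kappa(T)\le\gamma_p(T)$.
\end{proof}

\end{document}
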